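\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\X{{\bf X}}
\def\Ga{{\bf G}_a}
\def\cO{{\cal O}}
\def\cA{{\cal A}}
\def\de{\delta}
\def\om{\omega}
\def\bom{\bar{\omega}}
\def\bA{\bar{A}}
\def\bD{\bar{D}}
\def\bE{\bar{E}}
\def\bH{\bar{H}}
\def\bW{\bar{W}}
\def\br{\bar{r}}
\def\bpsi{\bar{\psi}}
\def\bPi{\bar{\Pi}}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Lie{\mathop{\rm Lie}\nolimits}
\def\ra{\rightarrow}
\def\bs{\bigskip}
\def\Proof{\medskip\noindent{\it Proof.\quad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Reduction of the Manin map modulo $p$\\ for arbitrary abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

The Manin map [Man] of an abelian variety over a function field of
characteristic zero is a homomorphism from the group of rational points to a
vector space, given by a non linear differential operator. It has a counterpart
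in characteristic $p$, introduced for elliptic curves by Voloch [V1] (cf.\ also
[U], [Br], [UV]). Buium and Voloch [BV1] compared the two maps in any
dimension. Assuming that the special fibre is ordinary and that its
Kodaira-Spencer map has maximal rank, they showed:

\bs

\noindent (*) {\it Differentiating the characteristic $p$ map gives the
characteristic zero map modulo $p$.}

\bs

\noindent (**) {\it A point is killed by the characteristic $p$ map exactly
when it is a multiple of $p$.}

\bs

Here we remove both assumptions. We find the form which (*) takes for an
arbitrary abelian scheme, we compute the kernel in (**) in all cases, and we
give a necessary and sufficient condition for (**) to hold over all finite
separable extensions. In particular (*) and (**) hold as they stand as soon as
the de Rham cohomology of the special fibre is generated, under the Gauss-Manin
connection, by the regular $1$-forms. For this one has to allow characteristic
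$p$ maps of order greater than one, and we shall see that this is unavoidable.
We know of no earlier version of (*) without the assumptions of [BV1].

In [BV1] the statement (*) comes from a cocycle computation on the first jet
space, which under the assumptions made there is the universal vectorial
extension. We determine instead the differential characters of all orders at
once. In characteristic zero their description by Picard-Fuchs equations is due
to Manin and Buium [Man], [B1], [B2]; cf.\ [MS] for their finite generation.
The new point is that in characteristic $p$ they are freely generated, under
the derivation and the Frobenius, by $g$ elements which can be matched with a
basis in characteristic zero.

Our form of (**) is an analogue of the theorem of the kernel [Man], [Ch]. Its
proof replaces the $p$-descent of [BV1] by an idea of [BV2]: the image of
multiplication by $p$ on a jet space is an abelian variety. We apply this to a
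jet space which is a Weil restriction. (Cf.\ [T] for abelian subvarieties of
such Weil restrictions, and [H] for the model theoretic approach to points
divisible by $p$.)

\bs

We first fix the notation, which follows [B1], [BV1]. Let $R$ be a discrete
valuation ring with maximal ideal $m_R$, quotient field $K$ of characteristic
zero and residue field $k$, a function field in one variable over a perfect
field of characteristic $p>0$. A bar denotes reduction modulo $m_R$. Let $\de$
be a derivation of $R$ which preserves $m_R$ and induces a non zero derivation
$\de$ of $k$. The kernel of the latter is $k^p$. We write $D=R[\de]$ and
$\bD=k[\de]$ for the skew polynomial rings in which $\de a=a\de+\de(a)$, and
$k[F]$ for the one in which $Fa=a^pF$.

For a smooth commutative group scheme $\Gamma$ over $R$, $K$ or $k$, let
$\Gamma^n$ be its scheme of $n$-jets along $\de$. The elements of
$\X^n(\Gamma)=\Hom(\Gamma^n,\Ga)$ are the {\it characters of order} $\leq n$,
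and $\de$ acts on their union $\X(\Gamma)$. In characteristic $p$ so does $F$,
by $f\mapsto f^p$. Evaluating a character $f$ on the jet of a rational point
$P$ gives a homomorphism $P\mapsto\hat f(P)$, and
$\widehat{\de f}=\de\circ\hat f$.

Let $A/R$ be an abelian scheme of relative dimension $g$, with fibres $A_K$ and
$\bA$. We have $\X(A_K)=K\otimes\X(A)$ and a reduction map
$\X(A)\ra\X(\bA)$, $\psi\mapsto\bpsi$. Call
$\phi_1,\dots,\phi_g\in\X(\bA)$ a {\it fundamental system} if the elements
\[(\de^j\phi_n)^{p^i},\qquad i,j\geq 0,\quad 1\leq n\leq g,\]
form a $k$-basis of $\X(\bA)$. The Manin map in characteristic zero is given by
a $K[\de]$-basis of $\X(A_K)$. The one in characteristic $p$ will be given by a
fundamental system.

Put $\om=H^0(A,\Omega^1)\subset H=H^1_{DR}(A/R)$ and let $\nabla$ be the
Gauss-Manin connection evaluated at $\de$. Let $H'\subset H$ and
$\bH'\subset\bH$ be the smallest $\nabla$-stable submodules containing $\om$
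and $\bom$ respectively. (So $\bH'$ is the image of $H'\otimes k$ in $\bH$.)
As in [An], set
\[r={\rm rank}\ H'/\om,\qquad \br=\dim\ \bH'/\bom .\]
The $\de$-{\it rank} of $\bA$ is the rank of the Kodaira-Spencer map
$\nabla:\bom\ra\bH/\bom$. It is at most $\br$, and $\br\leq r\leq g$. Finally
let $G\subset\bA$ be the largest subgroup scheme over $k$ whose Verschiebung is
zero. It exists because such subgroups lie in $\bA[p]$ and a sum of two of them
is again one. Multiplication by $p$ factors as
\[\bA\stackrel{s}{\longrightarrow}\bA/G\stackrel{\tau}{\longrightarrow}\bA .\]
We shall prove:

\begin{theorem}
Let $A/R$ be any abelian scheme. There are a basis $\psi_1,\dots,\psi_g$ of the
$D$-module $\X(A)$ and a fundamental system
$\phi_1,\dots,\phi_g\in\X^{r+1}(\bA)$ such that:

\medskip\noindent
1) For suitable $c_{nm}\in k$, which are all zero if $\br=r$, one has
\[\bpsi_n=\de\phi_n+\sum_{m=1}^r c_{nm}\phi_m\quad(n\leq r),\qquad
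\bpsi_n=\phi_n\quad(n>r).\]

\noindent
2) $\{P\in\bA(k)\mid\hat\phi_1(P)=\dots=\hat\phi_g(P)=0\}=\tau((\bA/G)(k))$,
and $G$ has order at most $p^{g-\br}$.

\medskip\noindent
3) The common kernel of the $\hat\phi_n$ on $\bA(k')$ is $p\bA(k')$ for every
finite separable extension $k'/k$ if and only if $G=0$.

\medskip\noindent
In particular, if $\br=g$, then $\bpsi_n=\de\phi_n$ for all $n$ and the kernel
in 2) is $p\bA(k)$.
\end{theorem}

For a fixed abelian variety over the function field of a curve over a number
field, $H'$ is a direct summand of $H$ at almost all primes, so $\br=r$ at
those primes. The condition $\br=g$ is much weaker than maximal $\de$-rank. For
instance take $R={\bf Z}[t]_{(p)}$, $\de=d/dt$, $p>2g$, and the Jacobian of
$y^2=(x-t)f(x)$, where $f\in{\bf Z}[x]$ is monic of degree $2g$ and separable
modulo $p$. The forms $\eta_i=(x-t)^i\,dx/y$ satisfy
$\nabla\eta_i=(\frac12-i)\eta_{i-1}$. Those with $0\leq i<g$ are a basis of
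$\om$. Those with $-g\leq i<g$ are a basis of $H$, because the gaps at the
point $x=t$ are $1,3,\dots,2g-1$. So the $\de$-rank is $1$ while $\br=g$.

If just one of the two assumptions of [BV1] is kept, one can still work with
characters of order one in characteristic $p$:

\begin{theorem}
a) Assume that $\bA$ is ordinary. There is a fundamental system
$\phi_1,\dots,\phi_g\in\X^1(\bA)$ such that $\bpsi\in\sum_n\bD\phi_n$ for every
$\psi\in\X(A)$. The common kernel of the $\hat\phi_n$ is $p\bA(k)$ if
$\bA(k^{\rm sep})$ has no point of order $p$.

\medskip\noindent
b) Assume that $\bA$ has $\de$-rank $g$. There are an $R$-basis
$\psi_1,\dots,\psi_g$ of $\X^2(A)$ and $\phi_1,\dots,\phi_g\in\X^1(\bA)$ with
$\de\phi_n=\sum_m\lambda_{nm}\bpsi_m$, where $(\lambda_{nm})$ is a Hasse-Witt
matrix of $\bA$. The common kernel on $\bA(k)$ of the $\bpsi_n$ themselves is
$p\bA(k)$.
\end{theorem}

When $(\lambda_{nm})$ is invertible, b) gives back the theorem of [BV1], and
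adds that differentiating the $\phi_n$ does not enlarge the kernel.

\bs

The rest of the paper contains the proofs. A closing remark shows that neither
the $c_{nm}$ nor the characters of higher order can be left out of Theorem 1.

\bs

We use some standard facts on jets (cf.\ [B1]), which are checked in \'etale
coordinates over any base. The invariant $1$-forms on $\Gamma^n$ are the sums
$\sum_{j\leq n}\de^j\eta_j$, with $\eta_j$ in the module $\om_\Gamma$ of
invariant forms on $\Gamma$. So taking differentials gives a $D$-linear map
$d:\X(\Gamma)\ra D\otimes\om_\Gamma$. For $n\geq1$ the kernel of
$\Gamma^n\ra\Gamma^{n-1}$ is the vector group $\Lie\Gamma$. If
$f\in\X^{n-1}(\Gamma)$ and $df=\de^{n-1}\eta+\hbox{(lower order)}$, then
$\de f$ restricts on this kernel to the linear form $\eta$. Finally, passing to
$n$-jets preserves short exact sequences of smooth groups.

Let $0\ra W\ra E\ra A\ra 0$ be the universal vectorial extension. The linear
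forms on $W$ are the elements of $H^1(A,\cO)=H/\om$. By
Grothendieck-Mazur-Messing theory [MM] (cf.\ also [B2], [FM]) we have
$\om_E=H$, and $\de$ extends to a derivation $\partial$ of $\cO_E$ which is
compatible with the group law and acts on $\om_E$ as $\nabla$. This derivation
splits $E^1\ra E$. Let $\ell:E^1\ra\Lie E$ be the resulting projection and put
$\ell_\eta=\langle\eta,\ell\rangle\in\X^1(E)$ for $\eta\in H$. If $(\eta_i)$,
$(v_i)$ are dual bases of $H$ and $\Lie E$, and $\ell_i=\ell_{\eta_i}$, then
$$d\ell_\eta=\de\eta-\nabla\eta,\qquad
\de f=\partial f+\sum_i\ell_i\,v_if\quad(f\in\cO_E).\leqno(1)$$
Here $\de\eta$ stands for $\de\otimes\eta$ and $\nabla\eta$ for
$1\otimes\nabla\eta$. By induction on $n$, the maps
$\ell,\de\ell,\dots,\de^{n-1}\ell$ give an isomorphism of group schemes
$$E^n\simeq E\times(\Lie E)^n.\leqno(2)$$
Let $L(E)\subset\X(E)$ be the $D$-module generated by the $\ell_\eta$. Let
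$L(\bE)\subset\X(\bE)$ be its reduction, and put
$L(\bA)=L(\bE)\cap\X(\bA)$.

\begin{lemma}
The map $d$ induces order preserving isomorphisms
\[\X(A)\simeq\Pi:=\ker(D\otimes\om\ra H),\qquad
L(\bA)\simeq\ker(\bD\otimes\bom\ra\bH).\]
The reduction of $\X(A)$ is contained in $L(\bA)$.
\end{lemma}

\Proof Additive polynomials over $R$ are linear. So a homomorphism $E\ra\Ga$ is
linear on $W$. It then vanishes on $W$ by universality, and so it is zero since
$A$ is proper. Thus (2) gives $\X(E)=L(E)$. By (1), $d$ maps $L(E)$
isomorphically onto $\ker(D\otimes H\ra H)$ and preserves orders; likewise over
$k$. Again because additive polynomials are linear,
$$\hbox{$f\in L(E)$ restricts on the jets of $W$ to the image of $df$ in
$D\otimes(H/\om)$,}\leqno(3)$$
this image being viewed as a linear form. By reduction (3) also holds for
$L(\bE)$. A character of $E^n$ comes from $A^n$ exactly when it vanishes on
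$W^n$, and by (3) this means $df\in D\otimes\om$. The same argument applies to
$L(\bE)$, and the Lemma follows.

\bs

The next Lemma is the usual construction of Kronecker indices in linear systems
theory.

\begin{lemma}
Let $\Lambda$ be $R$ or $k$, and let $u:\Lambda[\de]^g\ra{\cal M}$ be a map of
$\Lambda[\de]$-modules with ${\cal M}$ finite free over $\Lambda$. Assume that
the elements of order $\leq m$ map onto ${\cal M}$. Then $\ker u$ has a basis
$q_1,\dots,q_g$ of elements of order $\leq m+1$. For $\Lambda=k$ it can be
chosen so that, for each $i$, the elements of $\ker u$ of order $\leq i$ are
spanned by the $\de^jq_n$ of order $\leq i$.
\end{lemma}

\Proof Let $(\epsilon_n)$ be the standard basis. List the monomials
$\de^j\epsilon_n$ by increasing $j$, and for equal $j$ by increasing $n$.
Discard those whose image in ${\cal M}\otimes k$ is a combination of the images
of earlier ones. If $\de^j\epsilon_n$ is discarded, so is
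$\de^{j+1}\epsilon_n$. So the remaining monomials are those with $j<m_n$, for
some $m_n\leq m+1$, and their images form a basis of ${\cal M}$.

Let $q_n\in\ker u$ be $\de^{m_n}\epsilon_n$ plus a combination of the remaining
monomials. Modulo the submodule generated by the $q_n$, the span of the
remaining monomials contains the $\epsilon_n$ and is stable under $\de$. Hence
the $q_n$ generate $\ker u$. For $\Lambda=k$ the last monomial of $\de^jq_n$ is
$\de^{j+m_n}\epsilon_n$. These are distinct, which gives both the independence
of the $q_n$ and the last assertion. Independence over $R$ follows from
independence modulo $m_R$.

\bs

The images in $H'\otimes k$ of the elements of $D\otimes\om$ of order
$\leq 0,1,2,\dots$ form a chain of subspaces which starts in dimension $g$ and
increases strictly until it reaches dimension $g+r$. So the elements of order
$\leq r$ map onto $H'\otimes k$, hence onto $H'$. In the same way those of
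order $\leq\br$ map onto $\bH'$. By Lemmas 1 and 2, $\X(A)$ is a free
$D$-module of rank $g$. As $H'$ is free over $R$, we have an exact sequence
$$0\ra\bPi\ra\bD\otimes\bom\ra H'\otimes k\ra0,\qquad
\bPi:=\Pi/m_R\Pi.\leqno(4)$$
In particular $\X(A)/m_R\X(A)$ embeds into $L(\bA)$.

\bs

We turn to the characters which exist only in characteristic $p$. Put
$M=\Hom(\bE,\Ga)$. For $e\in H^1(\bA,\cO)$, write $e^p$ for the $p$-th power of
the linear form $e$ on $\bW$, and $e^{(p)}\in H^1(\bA,\cO)$ for the image of
$e$ under Frobenius. In the exact sequence of $k[F]$-modules
$$0\ra M\ra\Hom(\bW,\Ga)=k[F]\otimes H^1(\bA,\cO)\ra
{\rm Ext}(\bA,\Ga)=H^1(\bA,\cO)\leqno(5)$$
the last map is the identity on linear forms. Let $e_1,\dots,e_g$ be a basis of
$H^1(\bA,\cO)$, with Hasse-Witt matrix defined by
$e_n^{(p)}=\sum_m\lambda_{nm}e_m$. By (5) and division with remainder, $M$ has
a $k[F]$-basis $\chi_1,\dots,\chi_g$ with
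$$\chi_n|_{\bW}=e_n^p-\sum_m\lambda_{nm}e_m.\leqno(6)$$

\begin{lemma}
Suppose that $\zeta\in M$ restricts on $\bW$ to $a+b^p$, with $a$ linear and
$b$ additive. Then $\partial\zeta=0$ and $\de\zeta\in L(\bE)$.
\end{lemma}

\Proof By (1) we have $\de\zeta=\partial\zeta+\ell_{d\zeta}$, and so
$\partial\zeta\in M$. On $\bW^1$ the function $\de\zeta$ equals $\de a$, which
is linear, and $\ell_{d\zeta}$ is linear by (3). So $\partial\zeta$ is linear
on $\bW$. By (5) it is zero.

\bs

Lemma 3 is modelled on the degree argument of [BV1]. The following Lemma is the
main step of the proof.

\begin{lemma}
There are $z_1,\dots,z_{\br}\in\X^{\br}(\bA)$ with $\de z_i\in L(\bA)$ such
that the $\bD$-module $Y=L(\bA)\oplus kz_1\oplus\dots\oplus kz_{\br}$ satisfies
$\X(\bA)=k[F]\otimes_kY$. The map $d$ is injective on $Y$.
\end{lemma}

\Proof By (2) we have $\X(\bE)=M\oplus(k[F]\otimes L(\bE))$, and $\X(\bA)$ is
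the kernel of restriction to the jets of $\bW$. By (3), the restriction map
$L(\bE)\ra\bD\otimes(\bH/\bom)$ has kernel $L(\bA)$ and cokernel $\bH/\bH'$.
So projection to $M$ gives an exact sequence of $k[F]$-modules
$$0\ra k[F]\otimes L(\bA)\ra\X(\bA)\ra M'\ra0,\leqno(7)$$
where $M'=\{\zeta\in M\mid\zeta|_{\bW}\in k[F]\otimes(\bH'/\bom)\}$. The
operator $\de$ preserves $\X(\bA)$ and $k[F]\otimes L(\bE)$, and by (1) it
induces $\partial$ on the quotient $M$. Hence $M'$ is stable under $\partial$.

By Lemma 3, $\partial\chi_n=0$. So the kernel of $\partial$ on $M$ is
$M_0=\bigoplus_nk^p[F]\chi_n$, and $M=k\otimes_{k^p}M_0$. By Cartier descent
$M'=k\otimes_{k^p}(M'\cap M_0)$. Left ideals of $k^p[F]$ are principal, so
$M'\cap M_0$ is free over $k^p[F]$. A basis $(\zeta_i)$ of it is a
$k[F]$-basis of $M'$. This basis has $\br$ elements, because by (5) $M'$ has
finite codimension over $k$ in $k[F]\otimes(\bH'/\bom)$, which is free of rank
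$\br$.

Since $\zeta_i\in M_0$, (6) shows that $\zeta_i|_{\bW}=a_i+b_i^p$ with $a_i$
linear and $b_i$ additive. Since $\zeta_i\in M'$, we have $a_i\in\bH'/\bom$ and
$b_i\in k[F]\otimes(\bH'/\bom)$. Now every element of $\bH'/\bom$ is the
restriction of an element of $L(\bE)$ of order $\leq\br$. Indeed it is the
class of some $\eta=\sum_{j\leq\br}\nabla^j\alpha_j$ with $\alpha_j\in\bom$,
and we may take the element of $L(\bE)$ with differential
$\eta-\sum\de^j\alpha_j$. So $a_i$ and $b_i$ are the restrictions of elements
$\tilde a_i\in L(\bE)$ and $\tilde b_i\in k[F]\otimes L(\bE)$ of order
$\leq\br$. Put
\[z_i=\zeta_i-\tilde a_i-\tilde b_i^{\,p}.\]
Then $z_i\in\X^{\br}(\bA)$ maps to $\zeta_i$ in (7), which proves
$\X(\bA)=k[F]\otimes Y$. Moreover $\de z_i=\de\zeta_i-\de\tilde a_i$ lies in
$L(\bE)$ by Lemma 3, hence in $L(\bA)$.

Finally, a character of $\bA^n$ with zero differential factors through the
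relative Frobenius of $\bA^n$, so it is a $k$-linear combination of $p$-th
powers of characters of $\bA^n$. Since $\X(\bA)=k[F]\otimes Y$, the only such
element of $Y$ is $0$.

\bs

Put $Q=dY=d\X(\bA)$. In $\bD\otimes\bom$ the submodule $dL(\bA)$ has
codimension $g+\br$, so $Q$ has codimension $g$. By (4) the $\bD$-module
$$N=Q/\bPi\leqno(8)$$
has dimension $r$ over $k$.

\begin{lemma}
Given a $k$-basis $\nu_1,\dots,\nu_r$ of $N$, there is a $\bD$-basis of $Q$
which consists of $g$ elements of order $\leq r+1$ and whose image in $N$ is
$(\nu_1,\dots,\nu_r,0,\dots,0)$.
\end{lemma}

\Proof Every element of $\bD\otimes\bom$ is congruent modulo $\bPi$ to one of
order $\leq r$. So Lemma 2 gives a basis $q_1,\dots,q_g$ of $Q$, of orders
$m_1\leq\dots\leq m_g\leq r+1$, such that $N$ is spanned by the $\de^jx_n$ with
$j+m_n\leq r$. Here $x_n$ is the image of $q_n$.

Let $I$ be the set of those $n$ for which $x_n$ is not in the $k$-span of
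$x_1,\dots,x_{n-1}$. For $n\notin I$, $x_n$ is a combination of the $x_i$ with
$i\in I$, $i<n$. Hence the $\de^jx_i$ with $i\in I$ and $j+m_i\leq r$ already
span $N$. For each $n\notin I$ subtract from $q_n$ the corresponding
combination of the $q_i$, so that its image becomes $0$. Now complete
$(x_i)_{i\in I}$ to a basis of $N$ with $r-|I|$ of these vectors $\de^jx_i$,
and add the corresponding $\de^jq_i$ to distinct $q_n$ with $n\notin I$. This
is possible because $r\leq g$. We get a basis of $Q$ in order $\leq r+1$ whose
image consists of a basis of $N$ and of zeros. A matrix in $GL_g(k)$ brings it
to the required form.

\bs

We can now prove assertion 1) of Theorem 1. Choose a basis $(\nu_n)$ of $N$ and
write $\de\nu_n=-\sum_mc_{nm}\nu_m$. If $\br=r$, then $\bPi=dL(\bA)$ by
comparing codimensions. In this case we take for $\nu_n$ the class of $dz_n$,
and so $c_{nm}=0$.

Let $\phi_1,\dots,\phi_g\in Y$ be the characters whose differentials are the
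basis of Lemma 5. They have order $\leq r+1$, because the $z_i$ do and $d$
preserves orders on $L(\bA)$. They form a $\bD$-basis of $Y$, so by Lemma 4
they are a fundamental system. The $g$ elements
$$\de\phi_n+\sum_mc_{nm}\phi_m\quad(n\leq r),\qquad\phi_n\quad(n>r)\leqno(9)$$
are independent over $\bD$ and generate a submodule of codimension $r$ in $Y$.
Their differentials lie in $\bPi$. Since $d$ is injective on $Y$ and
$\dim N=r$, they form a $\bD$-basis of $\X(A)/m_R\X(A)$.

It remains to lift this basis. The ring $\bD$ is Euclidean on both sides and
its units are $k^*$. So $GL_g(\bD)$ is generated by elementary matrices and by
diagonal matrices with entries in $k^*$. Hence $GL_g(D)\ra GL_g(\bD)$ is onto.
As $\X(A)$ is free of rank $g$, (9) is the reduction of a basis
$\psi_1,\dots,\psi_g$ of $\X(A)$. This proves 1).

\bs

For assertion 2), note that the common zeros of a fundamental system are the
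points killed by all of $\X(\bA)$. For an abelian variety $B/k$ the twist
$B^{(p)}$ has a canonical model over $k^p$, whose $k^p$-points are the images
of the points of $B(k)$ under the relative Frobenius $F_B$. This gives an
equivalence between abelian varieties over $k$ and over $k^p$.

The Verschiebung $V:\bA^{(p)}\ra\bA$ kills $G^{(p)}$. So $V=u\circ s^{(p)}$ for
an isogeny $u:(\bA/G)^{(p)}\ra\bA$, and $\tau=u\circ F_{\bA/G}$. The model of
$(\bA/G)^{(p)}$ over $k^p$ provides a homomorphism from $(\bA/G)^{(p)}$ to its
$n$-th jet space which sends each $k^p$-point to its jet. Composing with the
map of jets induced by $u$ and with any $f\in\X^n(\bA)$, we get a homomorphism
from an abelian variety to $\Ga$, hence zero. So $\hat f$ kills
$\tau((\bA/G)(k))$.

Conversely, let $P\in\bA(k)$ be killed by $\X^{p-1}(\bA)$. Let $\cA$ be the
Weil restriction of $\bA$ from $k$ to $k^p$. Since $\de\neq0$, Taylor's formula
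gives an isomorphism
\[k\otimes_{k^p}k\simeq k[\varepsilon]/(\varepsilon^p),\qquad
a\otimes b\mapsto a\sum_{i<p}\de^i(b)\varepsilon^i/i!.\]
It identifies $\cA_k$ with $\bA^{p-1}$, the adjunction map $\cA_k\ra\bA$ with
the projection, and $\bA(k)=\cA(k^p)\subset\cA(k)$ with the map sending a point
to its jet. By (2) the kernel $U$ of $\cA_k\ra\bA$ is a quotient of the vector
group $\bW\times(\Lie\bE)^{p-1}$. So multiplication by $p$ on $\cA_k$ factors
through $\bA$. Its image $C=p\cA$ is therefore an abelian variety over $k^p$,
and the projection $u':C_k\ra\bA$ is an isogeny.

The group $\cA_k/C_k$ is a quotient of $U$, so it is affine and its
Verschiebung is zero. A commutative algebraic group with these two properties
embeds into a power of $\Ga$ ([DG], IV, \S3, 6.6). Hence the jet of $P$ lies in
$C_k$, that is, $P\in C(k^p)$. Write $C_k=B^{(p)}$ as above. Then
$P\in u'F_B(B(k))$.

By adjunction, $V$ corresponds to a $k^p$-homomorphism from the model of
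$\bA^{(p)}$ to $\cA$. Its image is an abelian variety, hence is contained in
$p\cA=C$. So $V=u'\circ s'^{(p)}$ for an isogeny $s':\bA\ra B$. The
Verschiebung of $\ker s'$ is then zero, and so $\ker s'\subset G$. Since
$u'F_Bs'=p$, the map $u'F_B$ factors through $\tau$. Thus
$P\in\tau((\bA/G)(k))$.

To bound the order of $G$, consider
$u^*:\bH\ra H^1_{DR}((\bA/G)^{(p)})$, which commutes with $\nabla$. The regular
forms on $(\bA/G)^{(p)}$ are stable under $\nabla$, since this variety is
defined over $k^p$. So $u^*$ sends all of $\bH'$ to regular forms, and it kills
the subspace $\bH'/\bom$ of $H^1(\bA,\cO)=\Lie\bA^\vee$. The kernel of the dual
isogeny $u^\vee$ thus has a Lie algebra of dimension $\geq\br$. Therefore
\[p^g/|G|=\deg u=\deg u^\vee\geq p^{\br},\]
and 2) is proved.

\bs

The formation of $\X(\bA)$ commutes with finite separable extensions $k'/k$,
and by Galois descent so does that of $G$. The argument just given shows that
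the kernel over $k'$ is $\tau((\bA/G)(k'))$. This is $p\bA(k')$ if $G=0$.

Assume $G\neq0$. As $G$ embeds into a power of $\Ga$, it has a quotient
${\bf Z}/p$ or $\alpha_p$ over $k^{\rm sep}$. After a finite separable
extension we may therefore assume that $s$ factors through an isogeny
$s'':B'\ra\bA/G$ of degree $p$. We may also assume that the finitely many
$k^{\rm sep}$-points $\theta$ of $\ker\tau$ are rational. Choose a generically
\'etale rational map $h$ from $\bA/G$ to ${\bf A}^g$. Each cover
$h\circ(s''+\theta)$ has inseparable degree $\leq p$, so it is generically
defined by one irreducible polynomial.

Hilbert's irreducibility theorem holds over $k$ for all irreducible
polynomials, separable or not ([FJ], Theorem 13.4.2). So there is a point of
$k^g$ over which $h$ is finite \'etale and all these covers have integral
fibres of the generic degree. The fibre of $h$ there is a point
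$P'\in(\bA/G)(k')$, with $k'/k$ finite separable, such that
$P'-\theta\notin s''(B'(k'))$ for all $\theta$. If we had $\tau(P')=pP$ with
$P\in\bA(k')$, then $\theta=P'-s(P)$ would contradict this. This proves 3), and
Theorem 1.

\bs

We come to Theorem 2. Let $\om_1,\dots,\om_g$ be a basis of $\om$; we use the
same letters for its reduction. From now on $e_n\in H^1(\bA,\cO)$ is the class
of $\nabla\om_n$, and $y_n=-\ell_{\om_n}\in L(\bE)$. By (1) and (3), $y_n$
restricts to $e_n$ on $\bW^1$.

Assume that $\bA$ is ordinary. Let $T\subset H^1(\bA,\cO)$ be the span of all
the $e_n^{(p^j)}$. The selection used in Lemma 2, with Frobenius in place of
$\de$, gives a basis of $T$ of the form $e_n^{(p^j)}$, $0\leq j<d_n$. Frobenius
preserves linear independence because $\bA$ is ordinary. So the $e_n^{(p^j)}$
with $1\leq j\leq d_n$ form a second basis of $T$. For $b=e_n^{(p^j)}$ in the
second basis, (5) provides $\zeta_b\in M$ restricting to $b-e_n^{p^j}$. Define
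a $k$-linear map $\Theta:T\ra\X^1(\bE)$ by $\Theta(b)=\zeta_b+y_n^{p^j}$. Then
$\Theta(e)$ restricts to $e$ on $\bW^1$ for all $e\in T$, so
\[\phi_n:=\Theta(e_n)-y_n\in\X^1(\bA),\qquad
d\phi_n=\de\om_n+\hbox{(order zero)}.\]

Let us check that this is a fundamental system. By (2), an element of
$\X^1(\bA)$ has the form $\zeta+\sum a_{nj}y_n^{p^j}$ with $\zeta\in M$, and by
(5) it satisfies $\sum a_{nj}e_n^{(p^j)}=0$. So restriction to
$\Lie\bA\subset\bA^1$ embeds $\X^1(\bA)$ into the kernel $J$ of the
$k[F]$-linear map $k[F]\otimes\bom\ra T$, $\om_n\mapsto e_n$. Let $S$ be the
span of the $\om_n^{p^j}$ with $j\leq d_n$, and $S_0$ the span of those with
$j<d_n$. Then $S=S_0\oplus(S\cap J)$ and $\dim(S\cap J)=g$. The restrictions
$\rho_n$ of the $\phi_n$ lie in $S\cap J$ and have linear terms $\om_n$, so
they span $S\cap J$. Modulo $\sum k[F]\rho_n$, the space $S_0$ therefore
contains the $\om_n$ and is stable under $F$. Hence the $\rho_n$ generate $J$.
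As $J$ has rank $g$, the $\phi_n$ are a $k[F]$-basis of $\X^1(\bA)$. For
$i\geq2$ the $\de^{i-1}\phi_n$ restrict to the coordinates $\om_n$ on the
kernel of $\bA^i\ra\bA^{i-1}$. By induction on $i$ the $\phi_n$ are a
fundamental system.

By Lemma 3 we have $\de\Theta(b)=\de\zeta_b\in L(\bE)$ for $b$ in the second
basis. So $Y'=L(\bE)+\Theta(T)$ is a $\bD$-module, and it contains the
$\phi_n$. The map $d$ is injective on $Y'$, because the composite
$\bD\otimes\bH\ra\bH\ra\bH/\bom$ kills $dL(\bE)$ and sends $d\Theta(e)$ to $e$.
Now let $\psi\in\X(A)$. The $d\phi_n$ generate $d\X(\bA)$, so
$d\bpsi=\sum\Delta_nd\phi_n$ with $\Delta_n\in\bD$. Since $\bpsi\in Y'$, we get
$\bpsi=\sum\Delta_n\phi_n$. Finally $G$ is \'etale, because
$G^{(p)}\subset\ker V$. So $G=0$ if $\bA(k^{\rm sep})$ has no point of order
$p$, and Theorem 1 gives the kernel. This proves a).

\bs

Assume now that $\bA$ has $\de$-rank $g$. Then the $e_n$ are a basis of
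$H^1(\bA,\cO)$, and we use this basis in (6). The $\om_n,\nabla\om_n$ are a
basis of $H$, so there are Picard-Fuchs equations
$\nabla^2\om_n+\sum_m(\alpha_{nm}\nabla\om_m+\beta_{nm}\om_m)=0$ over $R$. By
(1) the characters
$$\psi_n=\de\ell_{\om_n}+\ell_{\nabla\om_n}+\sum_m\alpha_{nm}\ell_{\om_m}
\leqno(10)$$
have differentials $\de^2\om_n+\sum_m(\alpha_{nm}\de\om_m+\beta_{nm}\om_m)$. By
Lemma 1 they are an $R$-basis of $\X^2(A)$. Following [BV1], put
\[\phi_n=y_n^p-\sum_m\lambda_{nm}y_m-\chi_n\in\X^1(\bA).\]
By Lemma 3, $\de\phi_n-\sum_m\lambda_{nm}\bpsi_m$ lies in $L(\bA)$. Its
differential has order $\leq1$, so it vanishes by Lemma 1. This is the first
assertion of b).

Every character kills $p\bA(k)$. Conversely let $P\in\bA(k)$ be killed by the
$\bpsi_n$. Lift it to $\tilde P\in\bE(k)$. The $y_n$ restrict to coordinates on
$\bW$, so we may arrange that $\hat y_n(\tilde P)=0$ for all $n$. By (10), all
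of $L(\bE)$ then kills $\tilde P$. By (1) this gives
$$(\partial f)(\tilde P)=\de(f(\tilde P))\quad
\hbox{for $f$ regular at $\tilde P$.}\leqno(11)$$
It suffices to show that $\chi_n(\tilde P)=0$ for all $n$. For then $\X(\bE)$
kills $\tilde P$, so $\X(\bA)$ kills $P$, and $P\in p\bA(k)$ by Theorem 1.

On $k$ we have $\de^p=a\de$ for some $a\in k$. So $Z=\partial^p-a\partial$ is a
vector field on $\bE/k$. It is compatible with the group law, and by (11) it
vanishes at $\tilde P$. For $\eta\in\bH$ the function
$\kappa_\eta=\langle\eta,Z\rangle$ therefore lies in $M$ and vanishes at
$\tilde P$. As $\eta$ is closed, $d\kappa_\eta=(\nabla^p-a\nabla)\eta$. By
Katz's theorem ([K], Theorem 3.2), the map which the $p$-curvature
$\nabla^p-a\nabla$ induces between the graded pieces of the conjugate
filtration is, up to sign, the Frobenius twist of the Kodaira-Spencer map. So
the $\kappa_\eta$ span a space of dimension $\geq g$. We claim that they have
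degree $\leq p$ on $\bW$. By (6) they then span $\sum k\chi_n$, and b) follows.

To check the claim use (2). Extend $\partial$ to the jets of $\bE$ by
$\partial(\de^j\ell_i)=\de^{j+1}\ell_i$, and let the vector fields $v_i$ kill
all these coordinates. By (1), $\de=\partial+v$ with $v=\sum\ell_iv_i$. Each
$[\partial,v_i]$ is an invariant vector field. So each
$({\rm ad}\,\partial)^jv$ is a combination of the $v_i$ with coefficients in
$L(\bE)$, and these derivations commute with each other. Jacobson's formula
gives
\[\de^p-a\de=\partial^p-a\partial+\sum_i\ell_i^pv_i^p+
({\rm ad}\,\partial)^{p-1}v-av.\]
Pair this with $\eta$ and restrict to the jets of $\bW$. The left hand side
gives the linear form $(\de^p-a\de)e$, where $e$ is the class of $\eta$ in
$\bH/\bom$. The right hand side gives $\kappa_\eta|_{\bW}$ plus terms which, by
(3), have degree $\leq p$. This proves the claim, and Theorem 2.

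\bs

{\it Remark.} We do not claim that the bound $r+1$ on the order in Theorem 1 is
optimal. However, if $\br=g$, a fundamental system of order one exists only
when $\bA$ is ordinary. Indeed in this case $M'=M$, so $Q$ is the inverse image
in $\bD\otimes\bom$ of the $g$-dimensional space $\sum k\,d\chi_n\subset\bH$.
If the Hasse-Witt matrix is singular, (6) shows that this space meets $\bom$.
So $Q$ contains an element $q\neq0$ of order zero. Suppose that
$\phi_1,\dots,\phi_g$ is a fundamental system of order one. Then the $d\phi_n$
are a $\bD$-basis of $Q$. For large $i$ the elements of $Q$ of order $\leq i$
form a space of dimension $ig$, which must be spanned by the $\de^jd\phi_n$
with $j<i$. But $\de^iq$ lies in this space and not in that span.

Such non ordinary varieties exist, even with $\de$-rank $g$. In the moduli
space of principally polarized abelian surfaces with level structure, a tangent
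plane to the non ordinary divisor cannot lie in the cone of singular symmetric
matrices. So this divisor contains a curve with generically invertible
Kodaira-Spencer map, and the generic point of the curve lifts to a Cohen ring.

The coefficients $c_{nm}$ are also needed, even when $p$ is unramified. If 1)
holds with all $c_{nm}=0$, the module $N$ of (8) is spanned by elements killed
by $\de$. Let $p$ be odd, let $R$ be the completion of ${\bf Z}[t]_{(p)}$ and
let $\de=d/dt$. Take a principally polarized abelian surface over ${\bf Z}_p$
and a symplectic basis $a_1,a_2,b_1,b_2$ of its $H^1_{DR}$, with $a_1,a_2$
regular forms. By Grothendieck-Messing theory [Me], the principally polarized
liftings to $R$ of its fibre over $k$ correspond to the Lagrangian liftings of
the Hodge filtration, and the $a_i,b_i$ are horizontal. Let $A$ be the lifting
for which $\om$ has the basis
\[\om_1=a_1+p\Big(t\,b_1+\frac{t^{p+1}}{p+1}\,b_2\Big),\qquad
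\om_2=a_2+p\Big(\frac{t^{p+1}}{p+1}\,b_1+\frac{t^{2p+1}}{2p+1}\,b_2\Big).\]
With $w_1=p(b_1+t^pb_2)$ and $w_2=p^2b_2$ we have
\[\nabla\om_1=w_1,\qquad\nabla\om_2=t^pw_1,\qquad
\nabla w_1=t^{p-1}w_2,\qquad\nabla w_2=0.\]
So $r=2$, $\br=0$, and $H'$ has the basis $\om_1,\om_2,w_1,w_2$. Here
$N=\ker(H'\otimes k\ra\bH)$ has the basis $w_1,w_2$. If $xw_1+yw_2\in N$ is
killed by $\de$, then $x\in k^p$ and $\de y=-xt^{p-1}$. This forces $x=0$,
because $t^{p-1}$ is not a derivative in ${\bf F}_p(t)$. So for this $A$ the
$c_{nm}$ cannot all vanish.

\bs
\bs

\centerline{\bf References}

\bs

[An] Y.~Andr\'e, On the Kodaira-Spencer map of abelian schemes,
arXiv:1606.03691.

[Br] A.~Broumas, Effective $p$-descent, Compositio Math.\ 107 (1997), 125-141.

[B1] A.~Buium, Geometry of differential polynomial functions I: algebraic
groups, Amer.\ J.\ Math.\ 115 (1993), 1385-1444.

[B2] A.~Buium, Differential Algebraic Groups of Finite Dimension, Lecture Notes
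in Math.\ 1506, Springer 1992.

[BV1] A.~Buium, J.~F.~Voloch, Reduction of the Manin map modulo $p$,
arXiv:alg-geom/9407006; J.\ reine angew.\ Math.\ 460 (1995), 117-126.

[BV2] A.~Buium, J.~F.~Voloch, Lang's conjecture in characteristic $p$: an
explicit bound, Compositio Math.\ 103 (1996), 1-6.

[Ch] C.-L.~Chai, A note on Manin's theorem of the kernel, Amer.\ J.\ Math.\ 113
(1991), 387-389.

[DG] M.~Demazure, P.~Gabriel, Groupes alg\'ebriques, Masson and North-Holland
1970.

[FM] T.~J.~Fonseca, N.~Matthes, A note on the Gauss-Manin connection for
abelian schemes, arXiv:2201.06402.

[FJ] M.~Fried, M.~Jarden, Field Arithmetic, third edition, Springer 2008.

[H] E.~Hrushovski, The Mordell-Lang conjecture for function fields, J.\ Amer.\
Math.\ Soc.\ 9 (1996), 667-690.

[K] N.~Katz, Algebraic solutions of differential equations ($p$-curvature and
the Hodge filtration), Invent.\ Math.\ 18 (1972), 1-118.

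[Man] Yu.~I.~Manin, Rational points on algebraic curves over function fields,
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 27 (1963), 1395-1440.

[MM] B.~Mazur, W.~Messing, Universal Extensions and One Dimensional Crystalline
Cohomology, Lecture Notes in Math.\ 370, Springer 1974.

[Me] W.~Messing, The Crystals Associated to Barsotti-Tate Groups, Lecture Notes
in Math.\ 264, Springer 1972.

[MS] R.~K.~Mishra, A.~Saha, Differential characters and $D$-group schemes,
arXiv:2505.16316.

[T] B.~Totaro, Pseudo-abelian varieties, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 46
(2013), 693-721.

[U] D.~Ulmer, $p$-descent in characteristic $p$, Duke Math.\ J.\ 62 (1991),
237-265.

[UV] D.~Ulmer, J.~F.~Voloch, New unlikely intersections on elliptic surfaces,
arXiv:2508.06680.

[V1] J.~F.~Voloch, Explicit $p$-descent for elliptic curves in characteristic
$p$, Compositio Math.\ 74 (1990), 247-258.

\end{document}
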